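# A one-page proof that the sweep map is a bijection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thomas and Williams proved that the modular sweep map is a bijection, and deduced that the sweep maps of Armstrong, Loehr and Warrington and the rational zeta map are bijections. We prove their theorem in full by one counting argument. Given two distinct words with the same image, we colour some residues red. Each step of one word then covers at least as many red points as the corresponding step of the other, and one step covers more. This is impossible, because the two words have the same sum.

## 1. Introduction

Fix integers $m\ge1$ and $N\ge0$. For a word $w=w_1\cdots w_N$ with letters in $\{0,\dots,m-1\}$, put
$$s_j=w_1+\dots+w_j,\qquad \ell_j=s_j\bmod m\in\{0,\dots,m-1\},$$
so that $s_0=\ell_0=0$. We call $\ell_j$ the *level* of the letter $w_j$. The word $\operatorname{sweep}_m(w)$ lists the letters of $w$ by decreasing level. Among letters of equal level, those later in $w$ are listed first.

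For example, if $m=5$, then $w=3113214$ has levels $3,4,0,3,0,1,0$, and $\operatorname{sweep}_5(w)=1331421$.

**Theorem 1** (Thomas and Williams [5]). *The map $\operatorname{sweep}_m$ is a bijection from $\{0,\dots,m-1\}^N$ to itself.*

### Previous proofs

Armstrong, Loehr and Warrington [1] defined sweep maps for integer weights and conjectured that they are bijective. Thomas and Williams [5] deduced this conjecture from Theorem 1. Their proof, which builds on [4], constructs a preimage of every word in three stages.

1. They introduce *equitable partitions* of a word.
2. They show that an algorithm of Aigner, Ceballos and Sulzgruber never gets stuck and returns the unique rightmost equitable partition.
3. They use *balanced block suffixes* and cascades of forced moves to show that this partition, and no other, comes from a preimage.

Other proofs cover particular families. Garsia and Xin [2] gave a more direct balancing algorithm for coprime rational Dyck paths. Wang, Xin and Zhang [6] extended it to Dyck paths with arbitrary integer steps, also allowing other tie-breaking rules at level $0$. McCammond, Thomas and Williams [3] recovered the coprime case from a result on parking functions, proved with Brouwer's fixed point theorem. For the full modular theorem, the proof in [5] is the simplest earlier one I know.

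### What is new

The new contribution is a direct proof of injectivity, based on the inequality in Lemma 2. It needs no balancing algorithm, no extremal partition, and no analysis of block suffixes or cascades. **Section 2 is the entire proof of Theorem 1**, and it relies on no outside result.

Two easy observations in that proof are known, and both are reproved here. The first is that a word is determined by its image together with its sorted levels ([1, §5.2], [5, §3.3]). The second is that the number of times a word's steps cover a given residue depends only on the word's sum. This is the equitability property of [4, 5].

Sections 3 and 4 are supplements. They give short proofs of the other principal results of [5]: an explicit inverse, the lattice of equitable partitions, and the applications to integer sweep maps and the zeta map.

## 2. The proof

Write $(x,y]$ for the set of integers $t$ with $x<t\le y$. A *labelling* is a sequence of integers $m-1\ge a_1\ge\dots\ge a_N\ge0$. If $u=\operatorname{sweep}_m(w)$, then the *labelling of $w$* is the one in which $a_i$ is the level of the letter of $w$ that moves to position $i$ of $u$.

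**Lemma 2.** *Let $u=\operatorname{sweep}_m(w)$, let $a$ be the labelling of $w$, and let $b$ be any labelling with $b_h<a_h$ for some $h$. Call an integer* red *if its residue modulo $m$ lies in*
$$\bigcup_{h=1}^N\,(b_h,a_h]\ \subseteq\ \{1,\dots,m-1\}.$$
*Let $R_i(x)$ be the number of red integers in $(x-u_i,\,x]$. Then*
$$\sum_{i=1}^N R_i(a_i)>\sum_{i=1}^N R_i(b_i).$$

*Proof.* Let $\chi$ be the indicator function of the red integers. Then
$$R_i(x)-R_i(x-1)=\chi(x)-\chi(x-u_i). \tag{1}$$
This increment is $\ge0$ when $x$ is red, and $\le0$ when $x$ is not red.

We first show that $R_i(a_i)\ge R_i(b_i)$ for every $i$.

- If $b_i\le a_i$, then every $x\in(b_i,a_i]$ is red. So $R_i$ weakly increases from $b_i$ to $a_i$.
- If $a_i<b_i$, then no $x\in(a_i,b_i]$ is red. Otherwise $b_h<x\le a_h$ for some $h$; then $a_h>a_i$ forces $h<i$, while $b_h<b_i$ forces $h>i$. So $R_i$ weakly decreases from $a_i$ to $b_i$.

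It remains to find one strict inequality. Some level of $w$ is red, namely any $a_h$ with $b_h<a_h$, whereas $\ell_0=0$ is not red. Let $w_j$ be the **first letter of $w$ whose level is red**, and let $i$ be its position in $u$. Then $a_i=\ell_j$ is red, and $a_i-u_i\equiv\ell_{j-1}$ is not. So the increment (1) equals $1$ at $x=a_i$.

Since $a_i$ is red, there is an $h$ with $b_h<a_i\le a_h$. The letter $w_j$ is the first of its level in $w$, so it is the last of its level in $u$. Therefore $h\le i$, and $b_i\le b_h<a_i$. Thus $i$ falls under the first case above, and $x=a_i$ belongs to $(b_i,a_i]$. Hence $R_i(a_i)>R_i(b_i)$. ∎

**Proof of Theorem 1.** The set of words is finite, so it suffices to prove injectivity. Let $w$ and $w'$ have the same image $u$, and let $a$ and $b$ be their labellings. Put $S=u_1+\dots+u_N$.

Suppose $a\ne b$. By symmetry we may assume $b_h<a_h$ for some $h$. Colour the integers as in Lemma 2. The intervals $(s_{j-1},s_j]$ partition $(0,S]$. Up to order and translation by multiples of $m$, they are the intervals $(a_i-u_i,a_i]$. The same holds for $w'$ and $b$. Therefore
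$$\sum_i R_i(a_i)=\#\{\text{red integers in }(0,S]\}=\sum_i R_i(b_i),$$
contradicting Lemma 2. So $a=b$.

Finally, $u$ and $a$ determine $w$, from right to left. Suppose $w_N,\dots,w_{j+1}$ have been located in $u$ and crossed out. The sum of the remaining letters gives $\ell_j$, and $w_j$ is the leftmost remaining $u_i$ with $a_i=\ell_j$. Hence $w=w'$. ∎

## 3. The inverse and the lattice of equitable partitions

Fix a word $u$ with sum $S$. For a labelling $b$ and $k\in\{0,\dots,m-1\}$, define
$$c_b(k)=\sum_i\#\{x\in(b_i-u_i,b_i]:x\equiv k \pmod m\},$$
$$n(k)=\#\{x\in(0,S]:x\equiv k\pmod m\}.$$
Both functions sum to $S$. Call $b$ *equitable* if $c_b=n$. Placing $u_i$ in block $b_i$ identifies equitable labellings with the equitable partitions of [5]. We compare labellings componentwise.

Let $a$ be the labelling of the unique preimage of $u$. The partition of $(0,S]$ used above shows that $c_a=n$. In Lemma 2, the sum $\sum_iR_i(b_i)$ equals the sum of $c_b(k)$ over the red residues $k$, and likewise for $a$. That lemma therefore gives, for every labelling $b$,
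$$c_b(k)\ge n(k)\text{ for all }k\quad\Longrightarrow\quad b\ge a. \tag{2}$$

**Lemma 3.** *If $b\le d$ are labellings and $c_b(k)<c_d(k)$, then $b_h<k\le d_h$ for some $h$.*

*Proof.* For some $h$, there is an integer $x\equiv k$ in $(d_h-u_h,d_h]$ that is not in $(b_h-u_h,b_h]$. Since $x>d_h-u_h\ge b_h-u_h$, we must have $x>b_h$. So $0\le b_h<x\le d_h<m$, and $x=k$. ∎

The following procedure is a variant of the Aigner–Ceballos–Sulzgruber algorithm [5, §4.2]. It is easy to justify because we already know that a preimage exists.

**Proposition 4.** *Start with $b=(0,\dots,0)$. While some $k$ satisfies $c_b(k)<n(k)$, choose any such $k$, and change the first entry of $b$ that is smaller than $k$ to $k$. This procedure stops after at most $N(m-1)$ moves, with $b=a$.*

*Proof.* We show by induction that $b$ remains a labelling with $b\le a$. If $c_b(k)<n(k)=c_a(k)$, then Lemma 3 gives an $h$ with $b_h<k\le a_h$. So the first index $i$ with $b_i<k$ exists, and $i\le h$ gives $a_i\ge a_h\ge k$. Setting $b_i=k$ keeps $b$ weakly decreasing and keeps $b\le a$.

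Each move increases $\sum_i b_i$, so there are at most $N(m-1)$ moves. When the procedure stops, (2) gives $b\ge a$. ∎

The last paragraph of Section 2 then recovers the preimage from $a$. For example, take $m=5$ and $u=1331421$, so that $n(k)=3$ for all $k$. Always choosing the largest available $k$ gives
$$\begin{aligned}0000000&\to2000000\to2200000\to3200000\to3220000\\&\to4220000\to4320000\to4330000\to4331000,\end{aligned}$$
from which we recover $w=3113214$.

**Proposition 5** ([5, §5]). *The equitable labellings form a distributive lattice, with least element $a$.*

(The order used in [5] is the reverse of ours.)

*Proof.* Let $b$ and $d$ be equitable, with componentwise minimum $e$ and maximum $f$. Both $e$ and $f$ are labellings. Suppose $c_e(k)<n(k)$ for some $k$. Applying Lemma 3 to $e\le b$ and to $e\le d$ gives indices $h$ and $i$ with
$$d_h<k\le b_h,\qquad b_i<k\le d_i.$$
These force both $h<i$ and $i<h$, a contradiction. So $c_e\ge n$, and $c_e=n$ because both sum to $S$. Also $c_f=c_b+c_d-c_e=n$.

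The equitable labellings are thus a sublattice of the distributive lattice $\mathbb Z^N$. By (2), the least one is $a$. ∎

## 4. Integer sweep maps and the zeta map

The deductions in this section follow [5, §6] and are included for completeness.

Let $M$ be a finite multiset of integers, and let $W_M$ be the set of its arrangements as words. For $w\in W_M$, the word $\operatorname{sweep}(w)$ lists the letters $w_j$ according to their partial sums $s_j$, in the order
$$-1,-2,-3,\dots\quad\text{followed by}\quad\dots,2,1,0.$$
In a tie, later letters come first. Let $D_M\subseteq W_M$ be the set of *Dyck words*, those with all $s_j\ge0$.

When $M$ has sum $0$, the *zeta map* $\zeta$ lists the letters $w_j$ of a Dyck word by increasing $s_{j-1}$, again with later letters first in a tie. Rational Dyck paths are the case where $M$ consists of $q$ copies of $p$ and $p$ copies of $-q$, for positive integers $p$ and $q$, coprime or not.

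**Corollary 6** ([5]). *The map $\operatorname{sweep}$ is a bijection of $W_M$ and restricts to a bijection of $D_M$. If $M$ has sum $0$, then $\zeta$ is a bijection of $D_M$.*

*Proof.* Let $P$ and $-Q$ be the sums of the positive and the negative elements of $M$, and take $m>P+Q$. All letters and partial sums lie in $[-Q,P]$. On this interval, reduction modulo $m$ is injective, and it turns the order above into the decreasing order of residues. So $\operatorname{sweep}$ is injective by Theorem 1, and hence bijective.

Next we show that $\operatorname{sweep}(D_M)\subseteq D_M$; the argument is credited in [5] to M. Thiel. Let $w\in D_M$, and let $J$ index the letters of $w$ that form a given nonempty prefix of $\operatorname{sweep}(w)$. There is a $k\ge0$ such that $s_j\ge k$ for $j\in J$ and $s_j\le k$ for all other $j$, including $j=0$. Each maximal run $\{r,\dots,t\}$ of consecutive indices in $J$ contributes $s_t-s_{r-1}\ge0$ to the sum of the prefix. So $\operatorname{sweep}$ maps $D_M$ injectively, and hence bijectively, to itself.

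Finally, suppose $M$ has sum $0$, and put $w^\dagger=(-w_N)\cdots(-w_1)$. The partial sum of $w^\dagger$ ending at the letter $-w_j$ is $s_{j-1}$. So $\dagger$ exchanges $D_M$ and $D_{-M}$, and $\zeta(w)=\operatorname{sweep}(w^\dagger)^\dagger$. Thus $\zeta$ is a composition of bijections. ∎

**Remark.** In [1], the letters come from an arbitrary alphabet with a weight function, which need not be injective. Our proofs apply unchanged. The equality $a=b$ in Section 2 uses only the weights, and the reconstruction of $w$ identifies positions in $u$, so it recovers the letters themselves.

## References

1. D. Armstrong, N. A. Loehr and G. S. Warrington, *Sweep maps: a continuous family of sorting algorithms*, Adv. Math. 284 (2015). arXiv:1406.1196.
2. A. M. Garsia and G. Xin, *Inverting the rational sweep map*. arXiv:1602.02346.
3. J. McCammond, H. Thomas and N. Williams, *Fixed points of parking functions*. arXiv:1901.02906.
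4. H. Thomas and N. Williams, *Cyclic symmetry of the scaled simplex*, J. Algebraic Combin. 39 (2014). arXiv:1207.5240.
5. H. Thomas and N. Williams, *Sweeping up zeta*, Selecta Math. (N.S.) 24 (2018). arXiv:1512.01483.
6. Y. Wang, G. Xin and Y. Zhang, *Inverting the general order sweep map*. arXiv:2307.15357.
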